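# CONCAVITY OF THE PARALLEL VOLUME FOR LARGE RADII

Claude

*Autonomous unpublished manuscript*

Let $A$ be a compact set and $M$ a convex body in $\mathbb R^d$. We show that the $d$th root of the volume of $A\oplus rM$ is a concave function of $r$ for all sufficiently large $r$. This proves a conjecture of Fradelizi and Marsiglietti, with no regularity assumption on either set. When $M$ is the Euclidean unit ball, concavity holds as soon as $r$ exceeds the diameter of $A$ times a constant depending only on $d$.

**1. Introduction.** Let $V(r)$ be the volume of the parallel set $A\oplus rM$, where $A\subseteq\mathbb R^d$ is compact and $M$ is a convex body. If $A$ is convex, then $V^{1/d}$ is concave, by the Brunn–Minkowski inequality. In other words, the isoperimetric ratio $V'/V^{(d-1)/d}$ does not increase with $r$. In 1984, guided by an analogy with entropy power, Costa and Cover [3] conjectured that this holds for every $A$ when $M$ is a ball. Fradelizi and Marsiglietti [5] confirmed this on the line and for connected planar sets, but gave counterexamples in every dimension $d\ge2$. They conjectured instead that *for every $A$ and $M$, the function $V^{1/d}$ is concave on some half-line $[r_0,\infty)$*. They verified this for $d=1$, for the disc in the plane, for $M=\operatorname{conv}A$, and for the ball when $A$ is finite or belongs to a class of polytope-like sets. To our knowledge, the conjecture has remained open for every $d\ge3$, even for the ball.

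It is known that $V$ is close, for large $r$, to the parallel volume of $\operatorname{conv}A$; see [8] and [7]. Such estimates control $V''$ only on average over the radii, whereas concavity requires a bound at individual radii. Rataj, Spodarev and Meschenmoser [10] met a similar difficulty for the Euler number of the planar Wiener sausage and overcame it by the scaling invariance of Brownian motion. They also studied curvature measures of parallel sets as weak limits along polyconvex approximations.

Here we prove the conjecture for all $A$ and $M$ (Theorem 6.1). We replace $A$ by finite subsets, so that the parallel sets are polyconvex, and represent the second derivative of the volume by a nonnegative measure of curvature type. The mass of this measure is bounded independently of the number of points, so weak limits exist. In loose analogy with the scaling argument of [10], we use the dilation invariance of the tangent cones of $M$, which gives local estimates along any sequence of radii tending to infinity. For the ball, we obtain the stronger conclusion that one may take $r_0=c_d\operatorname{diam}A$ (Theorem 6.3).

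Section 2 collects the required facts on convex bodies. The measures are constructed in Section 3, and the scaling argument is given in Section 4. In Section 5, the second derivative is compared with that for the convex hull. The two concavity theorems are proved in Section 6.

**2. Convex bodies and mixed volumes.** We assume $d\ge2$; on the line, $A\oplus rM$ is eventually an interval and $V$ is then affine. Write $V_d$ for Lebesgue measure, $\mathcal H^k$ for Hausdorff measure, $dS$ for $d\mathcal H^{d-1}$, $B_r(x)$ for a closed ball, $d_H$ for the Hausdorff distance and $h_Z$ for the support function of a compact set $Z$. The letter $c$ denotes positive constants that may change from line to line. Our reference for convex geometry is [12].

Fix a convex body $M$ with the origin $o$ in its interior, and let $g$ be its gauge function. For a nonempty compact set $A$, put $K=\operatorname{conv}A$ and

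$$W_A(s)=V_d(M\oplus sA),\qquad s\ge0.$$

Since $V(r)^{1/d}=rW_A(1/r)^{1/d}$, the function $V^{1/d}$ is concave on $[1/s_0,\infty)$ if and only if $W_A^{1/d}$ is concave on $(0,s_0]$. Translating $A$ does not change $W_A$. With the mixed volumes $v_i=V(M[d-i],K[i])$, we have

$$W_K(s)=\sum_{i=0}^d\binom di v_is^i,$$

and Minkowski's quadratic inequality reads $v_1^2\ge v_0v_2$.

For $y\in\partial M$, let $N(y)$ be the set of outer unit normals at $y$. The normal bundle $\operatorname{Nor}M=\{(y,n):n\in N(y)\}$ is compact, and $y\cdot n\ge c$ on it. The *tangent cone*

$$C_y=\{x:x\cdot n\le0\text{ for all }n\in N(y)\}$$

is the closure of the increasing union of the sets $(M-y)/s$ as $s\searrow0$. We call $y$ *regular* if $N(y)$ is a single vector $n(y)$, and a *ridge point* if $N(y)$ is a nondegenerate arc of a great circle.

Almost every boundary point is regular. The points that are neither regular nor ridge points form an $\mathcal H^{d-2}$-null set. Up to such a set, the set $R$ of ridge points is covered by countably many $C^1$ submanifolds $\Gamma$ of dimension $d-2$; see [1]. At a density point $y$ of $R\cap\Gamma$ in $\Gamma$, the tangent space of $\Gamma$ lies in $C_y$, and hence equals $T_y=N(y)^\perp$.

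Let $y\in R$. Denote by $n_1,n_2$ the endpoints of $N(y)$, by $\theta(y)$ its length and by $P$ the orthogonal projection onto the plane that it spans. For a compact set $Z\ne\varnothing$, let $z_Z(y)$ be the point of this plane with $z_Z(y)\cdot n_i=h_Z(n_i)$, $i=1,2$. Then $Z-z_Z(y)\subseteq C_y$. Let $\delta_Z(y)$ be the area of

$$D_Z(y)=PC_y\setminus P\big(C_y\oplus(Z-z_Z(y))\big).$$

Clearly, $z_A=z_K$ and $\delta_K\le\delta_A$.

The set $P(Z-z_Z(y))$ contains a point $p_i$ on each of the two sides of the wedge $PC_y$, and $D_Z(y)$ lies in the parallelogram spanned by $p_1,p_2$. The opening angle $\pi-\theta(y)$ is bounded away from zero, so $|p_i|\le c\operatorname{diam}Z$. Hence, for $Z$ in a fixed ball, $z_Z(y)$ and $D_Z(y)$ are uniformly bounded and

$$\delta_Z(y)\le c\,\theta(y).\tag{1}$$

Finally, let $\omega(y,r)$ be the diameter of the set of all subgradients of $g$ at points of $B_r(y)$. It is bounded, and it tends to zero with $r$ if $y$ is regular.

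LEMMA 2.1. *There is a finite measure $\kappa$ on $\partial M$ such that, for $y\in\partial M$ and small $r$,*

$$\kappa(B_r(y))\le cr^{d-2},\qquad \omega(y,r)\le cr^{2-d}\kappa(B_{cr}(y)).$$

*Moreover, $\int_R\theta\,d\mathcal H^{d-2}<\infty$.*

PROOF. The distributional Laplacian $\Delta g$ is a nonnegative measure. By homogeneity, it has the form $t^{d-2}\,dt\,\kappa(dy)$ in the coordinates $x=ty$, $y\in\partial M$. As $g$ is Lipschitz, $\Delta g(B_r(y))\le cr^{d-1}$, which gives the first bound.

Let $f\ge0$ be $g$ minus a supporting affine function at $y$. Convexity gives $f(x)\le\nabla f(x)\cdot(x-y)$. By the divergence theorem, the mean of $f$ over $\partial B_{3r}(y)$ is therefore at most $cr^{2-d}\Delta g(B_{3r}(y))$. Since $f$ is subharmonic, a bound of the same form holds for its maximum on $B_{2r}(y)$. Its subgradients on $B_r(y)$ have norm at most this maximum divided by $r$, and the second bound follows.

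In particular, $\theta(y)\le c\limsup_{r\to0}r^{2-d}\kappa(B_r(y))$. The standard comparison of a measure with Hausdorff measure through upper densities gives $\int_R\theta\,d\mathcal H^{d-2}\le c\kappa(\partial M)$. $\square$

**3. Approximation by polyconvex sets.** In the first two lemmas, $A$ is finite and lies in a fixed ball. Constants depend only on this ball and on $M$. We take $s>0$ so small that $(y+sa)\cdot n\ge c$ for $(y,n)\in\operatorname{Nor}M$ and all $a$ in the ball.

The radial function of the polyconvex set $U_s=M\oplus sA$ is $\rho_s=\max_{a\in A}\rho_{s,a}$, where $\rho_{s,a}$ is the radial function of $M+sa$. These functions are uniformly Lipschitz in the direction $u$, in $s$ and in $a$. Thus, $\partial U_s$ has area at most $cr^{d-1}$ in any ball of radius $r$, and $dS=\rho_s^{d-1}(u\cdot n)^{-1}du$ on it.

Order $A$ arbitrarily, and assign to $x\in\partial U_s$ the first $a=a(x)$ with $x\in M+sa$. Then $\partial U_s$ is the disjoint union of the sets $E_a(s)+sa$, where

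$$E_a(s)=\{y\in\partial M:\ y+s(a-b)\notin\operatorname{int}M\text{ for all }b\in A,\ \ y+s(a-b)\notin M\text{ for all }b<a\}.$$

By the convexity of $M$,

$$E_a(s)\subseteq E_a(t),\qquad s<t.\tag{2}$$

This is the monotonicity behind Kneser's inequality for parallel volumes; see [9] and [14].

LEMMA 3.1. *For continuous $\varphi$, the function $s\mapsto\int_{U_s}\varphi\,dx$ is differentiable, with derivative $\int_{\partial U_s}\varphi\,a\cdot n\,dS$.*

PROOF. Fix $s$. For almost every $u$, each point $\rho_{s,a}(u)u-sa$ is regular, and differentiating $g(\rho_{s,a}u-sa)=1$ gives $\partial_s\rho_{s,a}=a\cdot n/(u\cdot n)$. Almost everywhere on $\{\rho_{s,a}=\rho_{s,b}\}$, the two translates have the same normal $n$. There, $h_M(n)+sa\cdot n=h_M(n)+sb\cdot n$, so the two derivatives agree. Hence, $\partial_s\rho_s=a\cdot n/(u\cdot n)$ for almost every $u$. Now use polar coordinates and dominated convergence. $\square$

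For a smooth vector field $X$ and a vector $w$, at a boundary point with normal $n$, put

$$q(X,w)=(\operatorname{div}X)\,w\cdot n-n\cdot(DX)w.$$

For a smooth function $\varphi$, we have

$$q(\varphi X,w)=\varphi\,q(X,w)+\nabla\varphi\cdot\big[(w\cdot n)X-(X\cdot n)w\big].\tag{3}$$

If $w$ is constant, then $\int_{\partial U_s}q(X,w)\,dS=0$, by the divergence theorem.

LEMMA 3.2. *The derivative $W_A'$ is Lipschitz. If it is differentiable at $s$, there is a nonnegative measure $\nu$ on $\operatorname{Nor}M\times A$, of mass at most $c$, such that*

$$W_A''(s)=\int a\cdot n\,d\nu,\qquad \int X(y+sa)\cdot n\,d\nu=\int_{\partial U_s}q(X,a)\,dS\tag{4}$$

*for every smooth vector field $X$.*

PROOF. For $t>s$, restrict $dS/(t-s)$ to $E_a(t)\setminus E_a(s)$, take its image under $y\mapsto(y,n(y),a)$ and sum over $a$. Call the result $\nu^t$. By (2) and Lemma 3.1,

$$W_A'(t)-W_A'(s)=(t-s)\int a\cdot n\,d\nu^t.$$

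By (2) and the divergence theorem,

$$\begin{aligned}\int_{U_t}\operatorname{div}X\,dx-\int_{U_s}\operatorname{div}X\,dx={}&(t-s)\int X(y+ta)\cdot n\,d\nu^t\\&+\sum_a\int_{E_a(s)}\big(X(y+ta)-X(y+sa)\big)\cdot n\,dS.\end{aligned}$$

The choice $X(x)=x$ shows that $\nu^t$ has mass at most $c$, so $W_A'$ is Lipschitz. Divide both identities by $t-s$ and let $\nu$ be a weak limit point of $\nu^t$ as $t\searrow s$. Lemma 3.1 then yields (4). $\square$

From now on, $A$ is an arbitrary nonempty compact set.

DEFINITION 3.1. An *approximating sequence* consists of finite sets $A_j\subseteq A$ with $d_H(A_j,A)\to0$ and positive numbers $s_j\to0$ such that $W_j=W_{A_j}$ is twice differentiable at $s_j$. We write $U_j=M\oplus s_jA_j$ and denote by $\nu_j$ a corresponding measure from Lemma 3.2.

LEMMA 3.3. *For any approximating sequence, $W_j(s_j)\to v_0$ and $W_j'(s_j)\to dv_1$. Along a subsequence, $\nu_j$ converges weakly to a measure $\nu$ on $\operatorname{Nor}M\times A$ satisfying*

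$$\int X(y)\cdot n\,d\nu=\int_{\partial M}q(X,\bar a)\,dS\tag{5}$$

*for all smooth $X$, where $\bar a$ is a bounded field with $\bar a\cdot n=h_K(n)$ almost everywhere.*

PROOF. Let $y$ be a regular point, with direction $u$. Write the point of $\partial U_j$ in this direction as $y_j+s_ja_j$, where $a_j=a_j(u)$ is the assigned point of $A_j$. Then $y_j\to y$, and all normals at $y_j$ tend to $n(y)$. For $b\in A_j$ and a subgradient $p$ of $g$ at $y_j+s_j(a_j-b)$,

$$1\le g(y_j+s_j(a_j-b))\le1+s_j\,p\cdot(a_j-b).$$

Since $p\to\nabla g(y)$ uniformly in $b$, we get $a_j\cdot n(y)\to h_K(n(y))$. The first assertions now follow from Lemma 3.1 in polar coordinates, as $\int_{\partial M}h_K(n)\,dS=dv_1$.

Choose a subsequence along which $\nu_j$ converges weakly and $a_j(\cdot)$ converges weakly in $L^2$, to $\bar a$. All other factors on the right of (4) converge boundedly for almost every $u$, which gives (5). $\square$

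**4. Scaling at a boundary point.** We now test (4) with a localized dilation centered on $\partial M$. The resulting bound is the same for every approximating sequence.

LEMMA 4.1. *Let $y_0\in\partial M$, $C=C_{y_0}$, and let $z$ satisfy $A-z\subseteq C$. Put $\beta=\max_{a\in A}|a-z|$ and $D=C\setminus(C\oplus(A-z))$. Then*

$$\int\varphi\,d\mu=\int_D\operatorname{div}(\varphi(x)x)\,dx,\qquad\varphi\in C_c^\infty(\mathbb R^d),$$

*defines a nonnegative measure $\mu$. For every approximating sequence and every nonnegative $\chi\in C_c^\infty(\mathbb R^d)$,*

$$\liminf_{j\to\infty}s_j^{2-d}\int\chi\Big(\frac{y-y_0}{s_j}+a-z\Big)(z-a)\cdot n\,d\nu_j\ge\int\big[(d-1)\chi+x\cdot\nabla\chi-\beta|\nabla\chi|\big]\,d\mu.\tag{6}$$

PROOF. Use the coordinate $\xi=(x-y_0)/s_j-z$, and let $\widetilde U_j$ be the image of $U_j$. Put $b=a-z$, so that $\xi=(y-y_0)/s_j+b$ at $x=y+s_ja$. Since $y_0\in M$, we have $\xi\cdot n\ge b\cdot n$.

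Apply (4) to $X=\chi(\xi)\xi$, replacing $a$ by $b$ on the right, as we may. The expression under the lower limit in (6) is then at least

$$-\int_{\partial\widetilde U_j}\big[((d-1)\chi+\xi\cdot\nabla\chi)\,b\cdot n-(b\cdot\nabla\chi)\,\xi\cdot n\big]\,dS.\tag{7}$$

For bounded $\xi$, the normal $n$ is uniformly close to $N(y_0)$. Both $b$ and $(y-y_0)/s_j$ are bounded vectors in $C$. Hence,

$$\xi\cdot n=b\cdot n+o(1),\qquad \xi\cdot n\le o(1).$$

The areas of $\partial\widetilde U_j$ are locally bounded, so (7) is at least

$$\int_{\partial\widetilde U_j}\big[(d-1)\chi+\xi\cdot\nabla\chi-\beta|\nabla\chi|\big](-\xi\cdot n)\,dS-o(1).$$

The sets $\widetilde U_j$ lie in $C\oplus(A-z)$ and eventually contain any given point of $(\operatorname{int}C)\oplus(A-z)$. The difference of these two sets is null, since it meets each line parallel to a fixed interior vector of $C$ at most once. Also, $\int_C\operatorname{div}(\varphi x)\,dx=0$, because $C$ is a cone. Consequently,

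$$\int_{\partial\widetilde U_j}\varphi\,(-\xi\cdot n)\,dS=-\int_{\widetilde U_j}\operatorname{div}(\varphi\xi)\,d\xi\longrightarrow\int_D\operatorname{div}(\varphi\xi)\,d\xi.$$

Thus, the locally bounded signed measures $(-\xi\cdot n)\,dS$ converge vaguely to $\mu$, and their negative parts tend to zero locally. Both assertions follow. $\square$

COROLLARY 4.1. *The measure $\nu$ of Lemma 3.3 satisfies*

$$\int_{\{y\in R\}}(z_A(y)-a)\cdot n\,d\nu\ge2\int_R\delta_A\,d\mathcal H^{d-2}.$$

PROOF. Both integrands are nonnegative. By Lusin's theorem and additivity, it suffices to prove the inequality with $R$ replaced by a compact set $F\subseteq R\cap\Gamma$ on which $z_A$ is continuous. Let $z(\cdot)$ be a continuous extension of $z_A|_F$ to $\partial M$.

For $y_0\in F$ and $z=z(y_0)$, we have $D=D_A(y_0)\times T_{y_0}$. Hence, $\mu$ is the product of Lebesgue measure on $T_{y_0}$ and a measure of mass $2\delta_A(y_0)$ on the closure of $D_A(y_0)$.

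Take a radial, radially nonincreasing $\chi_0\in C_c^\infty(\mathbb R^d)$ with integral one over each $(d-2)$-dimensional linear subspace. Its integral over any affine subspace of this dimension is at most one. Put $\chi(x)=\lambda^{2-d}\chi_0(x/\lambda)$. As $\lambda\to\infty$, the right side of (6) tends, uniformly in $y_0$, to

$$2\delta_A(y_0)\int_{T_{y_0}}\big[(d-1)\chi_0+x\cdot\nabla\chi_0\big]\,d\mathcal H^{d-2}=2\delta_A(y_0).$$

For fixed $\lambda$, since $\Gamma$ is $C^1$ and $z$ is continuous,

$$s_j^{2-d}\int_F\chi\Big(\frac{y-y_0}{s_j}+a-z(y_0)\Big)\,d\mathcal H^{d-2}(y_0)\le1+o(1)$$

uniformly in $y$ and $a$. Only points $y_0$ with $|y-y_0|=O(s_j)$ contribute.

Replace $(z-a)\cdot n$ in (6) by its positive part and integrate over $y_0\in F$. By the last display and weak convergence, the upper limit of these integrals is at most $\int_{\{y\in F\}}(z(y)-a)\cdot n\,d\nu$. Apply Fatou's lemma and let $\lambda\to\infty$. $\square$

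COROLLARY 4.2. *Suppose that $K\subseteq M$ and that $h_K(n(y))=h_M(n(y))$ for all regular $y$. If $1\le k\le d$ and $v_k<v_{k-1}$, then, for every approximating sequence,*

$$\liminf_{j\to\infty}s_j^{2-k}\int(y-a)\cdot n\,d\nu_j>0.$$

PROOF. The integrand is nonnegative, since $A\subseteq M$. Let $\Omega$ be the open set of unit vectors where $h_K<h_M$, and let $Y=\{y\in\partial M:N(y)\cap\Omega\ne\varnothing\}$.

Fix $y_0\in Y$ and apply Lemma 4.1 with $z=y_0$. The set $D$ contains all points of $C$ near $o$, but omits an open subset of $C$. Its indicator is therefore not invariant under dilations, so $\mu\ne0$. We claim that

$$\mu(B_\lambda(o))=o(\lambda^{d-1}),\qquad\lambda\to\infty.\tag{8}$$

By the definition of $\mu$, it is enough to prove this estimate for $V_d(D\cap B_\lambda(o))$. Fix $e\in\operatorname{int}C$ and write the points of $C$ as $p+te$ with $p\in\partial C$, $t\ge0$. On $D$, the parameter $t$ is bounded.

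Let $p$ be a regular point of $\partial C$, with normal $n$. Then $n$ is a limit of normals at regular points of $\partial M$ tending to $y_0$. Hence, $h_K(n)=y_0\cdot n$, so $b\cdot n=0$ for some $b\in A-y_0$. For any $t>0$, we have $(te-b)\cdot n<0$, and thus $\lambda p+te-b\in C$ for large $\lambda$. The thickness of $D$ over $\lambda p$ therefore tends to zero, and dominated convergence gives (8).

Let $\chi_0$ be smooth and nonincreasing on $[0,\infty)$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. For $\lambda>\beta$, put $\chi(x)=\chi_0((|x|+\beta)/\lambda)$ and $\Phi(\lambda)=\int\chi\,d\mu$. The right side of (6) equals $(d-1)\Phi(\lambda)-\lambda\Phi'(\lambda)$. This is positive for some $\lambda$, since $\lambda^{1-d}\Phi(\lambda)$ is eventually positive and tends to zero. As $(y-a)\cdot n\ge(y_0-a)\cdot n$, we conclude that

$$\liminf_{j\to\infty}s_j^{2-d}\int_{\{|y-y_0|\le ms_j\}}(y-a)\cdot n\,d\nu_j>0\tag{9}$$

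for some integer $m=m(y_0)$.

Next, we show that the area measure $S_{d-k}(M,\cdot)$ charges $\Omega$. A smooth body $L$ of positive curvature is a summand of a ball, so the mixed area measure $S(M[d-k],L[k-1],\cdot)$ is bounded by a multiple of $S_{d-k}(M,\cdot)$. If the latter vanished on $\Omega$, so would $S(M[d-k],K[k-1],\cdot)$, by weak continuity. This is impossible, because

$$0<v_{k-1}-v_k=\frac1d\int(h_M-h_K)\,dS(M[d-k],K[k-1],\cdot).$$

Let $\gamma$ be the curvature measure of $M$ of order $d-k$. It and $S_{d-k}(M,\cdot)$ are the marginals of the same support measure on $\operatorname{Nor}M$, so $\gamma(Y)>0$. The local Steiner formula at distance $r$ gives $\gamma(B_r(x))\le cr^{d-k}$. Choose $m$ such that (9) holds on a set of positive $\gamma$-measure. Integrating with respect to $\gamma(dy_0)$ and using Fatou's lemma and Fubini's theorem, we obtain the assertion. $\square$

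**5. Comparison with the convex hull.** The aim of this section is the following bound.

PROPOSITION 5.1. *For every approximating sequence,*

$$\limsup_{j\to\infty}W_j''(s_j)\le d(d-1)v_2-2\int_R(\delta_A-\delta_K)\,d\mathcal H^{d-2}\le d(d-1)v_2.$$

We may assume that $o\in A$, that the upper limit is a limit and that (5) holds. Fix a smooth convex body $L$ of positive curvature with $K\subseteq\operatorname{int}L$, and write $\ell=\ell(n)=\nabla h_L(n)$. In the next two lemmas, constants may depend on $L$.

LEMMA 5.1. *There is a finite nonnegative measure $\nu_L$ on $\operatorname{Nor}M$ such that, for all smooth $X$,*

$$W_L''(0)=\int h_L(n)\,d\nu_L,\qquad\int X(y)\cdot n\,d\nu_L=\int_{\partial M}q(X,\ell)\,dS.\tag{10}$$

*The $y$-marginals of $\nu$ and $\nu_L$ vanish on $\mathcal H^{d-2}$-null sets, and*

$$\int_{\{y\in R\}}(z_L(y)-\ell)\cdot n\,d\nu_L=2\int_R\delta_L\,d\mathcal H^{d-2}.\tag{11}$$

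PROOF. The hypersurface $\Sigma=\partial(M\oplus L)$ has a Lipschitz normal $n$. Its points decompose uniquely as $y+\ell(n)$ with $(y,n)\in\operatorname{Nor}M$, and $y,\ell$ are Lipschitz on $\Sigma$. Almost everywhere, $D\ell$ and $Dy=I-D\ell$ map $n^\perp$ to itself. The operator $D\ell=D^2h_L\,Dn$ is diagonalizable with nonnegative eigenvalues. These are at most one, since $(Dy\,e)\cdot(Dn\,e)\ge0$ for tangent vectors $e$, by the convexity of $M$. Hence, the polynomial

$$J(t)=\det(Dy+tD\ell)=J_0+tJ_1+\cdots$$

has nonnegative coefficients. Let $\nu_L$ be the image of $J_1\,dS$ under $(y,n)$.

For $t>0$, the map $y+t\ell$ parametrizes $\partial(M\oplus tL)$, with normal $n$ and Jacobian $J(t)$. Thus,

$$\int_{M\oplus tL}\operatorname{div}X\,dx=\int_\Sigma X(y+t\ell)\cdot n\,J(t)\,dS,$$

$$\frac d{dt}\int_{M\oplus tL}\varphi\,dx=\int_\Sigma\varphi(y+t\ell)\,h_L(n)J(t)\,dS.$$

The image of $J_0\,dS$ under $y$ is surface measure on $\partial M$. Differentiating the first identity at $t=0$ and using the second with $\varphi=\operatorname{div}X$ gives the second part of (10). The choice $\varphi=1$ gives the first.

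Test (5) and (10) with $X(x)=\varphi((x-y_0)/r)x$, where $\varphi\ge0$ is a cutoff function equal to one on $B_1(o)$. This shows that both marginals give mass at most $cr^{d-2}$ to $B_r(y_0)$. They therefore vanish on $\mathcal H^{d-2}$-null sets.

At almost every point of $\Sigma$ with $y\in R$ and $J_1>0$, the map $Dy$ has rank $d-2$ and range $T_y$. If $e$ is a unit vector in its kernel, then $D\ell\,e=e$. So $J_1$ is $|Pe|$ times the $(d-2)$-dimensional Jacobian of $y$. The fiber over $y$ is $y+\ell(N(y))$, and $P$ maps $\ell(N(y))$ injectively onto the arc of $\partial(PL)$ with normals in $N(y)$.

By the coarea formula ([4], 3.2.22), the restriction of $\nu_L$ to $\{y\in R\}$ is therefore $\mathcal H^{d-2}(dy)$ times length on this arc. The integral of $(z_L(y)-\ell)\cdot n$ along the arc is twice the area swept out by the segments joining it to $z_L(y)$. This area is $\delta_L(y)$, which proves (11). $\square$

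Define a bounded Borel field on $\partial M$ by $X^*(y)=\ell(n(y))$ at regular points, $X^*(y)=z_L(y)$ on $R$, and $X^*=o$ elsewhere. The next lemma takes the place of the monotonicity of mixed volumes. Its proof treats the ridges separately, as the jump set is treated in the chain rule for functions of bounded variation.

LEMMA 5.2. *We have $\int X^*(y)\cdot n\,d\nu\le\int X^*(y)\cdot n\,d\nu_L$.*

PROOF. Let $\sigma$ be the difference of the $y$-marginals of the vector measures $n\,\nu_L$ and $n\,\nu$. Put $w=\ell-\bar a$, so that $w\cdot n=(h_L-h_K)(n)\ge0$. By (5) and (10),

$$\int X\cdot d\sigma=\int_{\partial M}q(X,w)\,dS.\tag{12}$$

Consider the compactly supported distribution

$$\Lambda(\varphi)=\int\varphi X^*\cdot d\sigma-\int_{\partial M}\nabla\varphi\cdot\big[(w\cdot n)\ell-(\ell\cdot n)w\big]\,dS.$$

We shall prove that $\Lambda\ge0$. The lemma is the case $\varphi=1$.

Let $g_\eta$ be a standard mollification of $g$ at scale $\eta$, and put $X_\eta=\nabla h_L(\nabla g_\eta)$ near $\partial M$. These fields are uniformly bounded and converge to $X^*$ at every regular point. The matrix $DX_\eta=D^2h_L(\nabla g_\eta)D^2g_\eta$ is a product of two positive semidefinite matrices, so $\operatorname{div}X_\eta\ge0$. At regular points $y$,

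$$|D^2g_\eta|\le c\,\omega(y,\eta)/\eta,\qquad|\nabla g_\eta-\nabla g|\le\omega(y,\eta).$$

Since $D^2h_L(p)p=0$ and $n$ is parallel to $\nabla g$, it follows that

$$q(X_\eta,w)\ge-c\,\omega(y,\eta)^2/\eta.$$

For smooth $\varphi\ge0$, apply Lemma 2.1 to one factor $\omega$ and use Fubini's theorem. This gives

$$\limsup_{\eta\to0}\int_{\partial M}\varphi\,\frac{\omega(y,\eta)^2}{\eta}\,dS\le c\limsup_{\eta\to0}\int\varphi\,\omega(y,c\eta)\,d\kappa\le c\int_R\varphi\,d\kappa.$$

Now insert $\varphi X_\eta$ in (12), use (3) and let $\eta\to0$. We obtain

$$\Lambda(\varphi)\ge-c\int_R\varphi\,d(\kappa+|\sigma|).$$

Thus, $\Lambda$ is a signed measure whose negative part is concentrated on $R$ and vanishes on $\mathcal H^{d-2}$-null sets. It remains to show that, on each of the manifolds $\Gamma$, the density of $\Lambda$ with respect to $\mathcal H^{d-2}|_\Gamma$ is nonnegative almost everywhere on $R\cap\Gamma$.

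Fix a nonnegative $\varphi\in C_c^\infty(\mathbb R^d)$ with $\varphi(o)>0$. For $y_0\in R\cap\Gamma$, put $z=z_L(y_0)$ and $\varphi_r(x)=\varphi((x-y_0)/r)$. By the Besicovitch differentiation theorem, for almost every $y_0$, the quantity $r^{2-d}\Lambda(\varphi_r)$ tends to a positive multiple of that density, and

$$\int\varphi_r(X^*-z)\cdot d\sigma=o(r^{d-2}).$$

Applying (12) to $\varphi_rz$, we get

$$\Lambda(\varphi_r)=\int_{\partial M}\nabla\varphi_r\cdot\big[(h_L-h_K)(n)\,(z-\ell)-((z-\ell)\cdot n)\,w\big]\,dS+o(r^{d-2}).$$

The surfaces $(\partial M-y_0)/r$ converge locally, as convex graphs, to $\partial C_{y_0}$, and their normals converge almost everywhere. The limit consists of two half-hyperplanes $H_i$ with normals $n_i$ and common boundary $T_{y_0}$. Since $(z-\ell(n_i))\cdot n_i=0$, the term containing $w$ disappears in the limit. If $e_i$ is the outer conormal of $H_i$, the divergence theorem in $H_i$ gives

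$$\lim_{r\to0}r^{2-d}\Lambda(\varphi_r)=\sum_{i=1}^2(h_L-h_K)(n_i)\;(z-\ell(n_i))\cdot e_i\int_{T_{y_0}}\varphi\,d\mathcal H^{d-2}.$$

Finally, $\ell(n_i)-z\in C_{y_0}\cap n_i^\perp=H_i$, so both terms are nonnegative. $\square$

PROOF OF PROPOSITION 5.1. At regular points, $(X^*-a)\cdot n\ge0$. On $R$, we have $z_L\cdot n\ge z_A\cdot n$ for all $n\in N(y)$. Using (4), Corollary 4.1, Lemma 5.2 and Lemma 5.1, in this order, we obtain

$$\begin{aligned}\lim_jW_j''(s_j)=\int a\cdot n\,d\nu&\le\int X^*\cdot n\,d\nu-2\int_R\delta_A\,d\mathcal H^{d-2}\\&\le W_L''(0)+2\int_R(\delta_L-\delta_A)\,d\mathcal H^{d-2}.\end{aligned}$$

Let $L\to K$. Then $W_L''(0)\to d(d-1)v_2$ and $\delta_L\to\delta_K$ pointwise. By (1) and Lemma 2.1, dominated convergence applies. $\square$

**6. Concavity of the parallel volume.**

6.1. *General convex bodies.*

THEOREM 6.1. *Let $A\subseteq\mathbb R^d$ be nonempty and compact, and let $M\subseteq\mathbb R^d$ be a compact convex set with nonempty interior. There exists $r_0$ such that $r\mapsto V_d(A\oplus rM)^{1/d}$ is concave on $[r_0,\infty)$.*

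We need the equality case of Minkowski's quadratic inequality, which goes back to Bol [2]. The version below, which allows $K$ to have empty interior, is a special case of the characterization by Shenfeld and van Handel [13].

THEOREM 6.2 ([2, 13]). *If $v_1^2=v_0v_2$, there are $\alpha\ge0$ and $p\in\mathbb R^d$ such that $h_K(n)=\alpha h_M(n)+p\cdot n$ for all $1$-extreme normal vectors $n$ of $M$. In particular, this holds for the normals at regular points.*

PROOF OF THEOREM 6.1. We may assume that $o\in\operatorname{int}M$ and that $A$ is not a single point.

We first normalize $A$ in the case $v_1^2=v_0v_2$. As $M$ is the intersection of its supporting half-spaces at regular points, Theorem 6.2 gives $K-p\subseteq\alpha M$, so $\alpha>0$. After translating and dilating $A$, we may thus assume in this case that

$$K\subseteq M,\qquad h_K(n(y))=h_M(n(y))\quad\text{for all regular }y.\tag{13}$$

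Suppose that the theorem fails. Then there are compact intervals $I_j\subseteq(0,1/j)$ on which $W_A^{1/d}$ is not concave. Comparison of radial functions gives $|W_{A'}-W_A|\le c\,d_H(A',A)$ near $s=0$ for compact $A'\subseteq A$. Hence, we can choose finite sets $A_j\subseteq A$ with $d_H(A_j,A)\le(\min I_j)^d$ such that $W_j^{1/d}$ is not concave on $I_j$. Since $W_j'$ is Lipschitz, there are points $s_j\in I_j$ of twice differentiability with

$$W_j''(s_j)>\frac{d-1}d\,\frac{W_j'(s_j)^2}{W_j(s_j)}.\tag{14}$$

By Lemma 3.3 and Proposition 5.1, this implies $v_0v_2\ge v_1^2$. So we are in the equality case, and (13) holds.

Now $v_0\ge v_1\ge\dots\ge v_d$. Every point of $K$ is a convex combination of points of $A$ in which some coefficient is at least $1/(d+1)$, by Carathéodory's theorem (compare [11]). As $A\subseteq M$, it follows that

$$(1-\varepsilon')M\oplus\varepsilon'K\subseteq(1-\varepsilon)M\oplus\varepsilon A\subseteq M,\qquad\varepsilon'=(d+1)\varepsilon\le1.\tag{15}$$

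If $K=M$, this gives $W_A(s)=(1+s)^dv_0$ for small $s$, contrary to our assumption. Otherwise, there is a least $k\le d$ with $v_k<v_0$. The first set in (15) then has volume $v_0-O(\varepsilon^k)$. Taking $\varepsilon=s/(1+s)$ and recalling the choice of $A_j$, we get

$$v_0-cs_j^k\le(1+s)^{-d}W_j(s)\le v_0,\qquad s_j\le s\le2s_j.\tag{16}$$

The derivative of the middle term is $-(1+s)^{-d-1}G_j(s)$, where

$$G_j(s)=dW_j(s)-(1+s)W_j'(s)=\sum_{a\in A_j}\int_{E_a(s)}(y-a)\cdot n\,dS.$$

By (2), $G_j$ is nonnegative and nondecreasing. Hence, (16) gives $G_j(s_j)\le cs_j^{k-1}$.

On the other hand, (4) with $X(x)=x$ gives, at $s=s_j$,

$$(1+s_j)W_j''=(d-1)W_j'-\int(y-a)\cdot n\,d\nu_j.$$

Together with (14), this yields

$$\int(y-a)\cdot n\,d\nu_j<\frac{d-1}d\,\frac{W_j'(s_j)}{W_j(s_j)}\,G_j(s_j)\le cs_j^{k-1}.$$

By Corollary 4.2, the left side is at least a positive multiple of $s_j^{k-2}$ for large $j$. This is a contradiction. $\square$

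6.2. *The Euclidean ball.* For the ball, one explicit test field in (4) gives a bound that is uniform in $A$. The last step of the proof is the spectral gap argument used by Fuglede [6] for nearly spherical domains.

THEOREM 6.3. *There is a constant $c_d$ such that, for every nonempty compact set $A\subseteq\mathbb R^d$, the function $r\mapsto V_d(A\oplus B_r(o))^{1/d}$ is concave on $[c_d\operatorname{diam}A,\infty)$.*

PROOF. Let $M=B_1(o)$, so that $y=n$ on $\operatorname{Nor}M$. By scaling and approximation, it suffices to consider finite sets $A\subseteq B_1(o)$. We must show that $W=W_A$ satisfies $W''\le(d-1)W'^2/(dW)$ at all points $s$ of twice differentiability below a bound depending only on $d$. All implied constants below depend only on $d$.

On $\partial U_s$, we have $n=u+O(s)$ and $dS=(1+O(s))\,du$. The orthogonal projection of $a\cdot n$ in $L^2(dS)$ onto the functions $\alpha+p\cdot n$ therefore has $\alpha,p=O(1)$. Translate $A$ by $-p$, and put

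$$f=a\cdot n-\alpha,\qquad b=a-(a\cdot n)n,\qquad\gamma=1+s\alpha.$$

Then $\int f\,dS=0$ and $\int fn\,dS=o$. At $x=n+sa$, we have

$$x=(\gamma+sf)n+sb,\qquad\gamma\,a\cdot n=\alpha\,x\cdot n+f.$$

Integrating the last identity against $dS$ and against $\nu$, and using (4), we obtain

$$\gamma W'=\alpha dW,\qquad\gamma W''=\alpha(d-1)W'+\int f\,d\nu.$$

It is thus enough to prove that $\int f\,d\nu\le0$.

Let $\psi(x)=(|x|^2-\gamma^2)/(2s\gamma)$ and $X(x)=\psi(x)x$. At $x=n+sa$, direct calculation gives

$$\psi=f+\frac{s}{2\gamma}(f^2+|b|^2),\qquad X\cdot n=\psi(\gamma+sf)\ge\gamma f,$$

$$q(X,a)=(d-1)\psi(\alpha+f)-\frac{|b|^2}\gamma.$$

Set $F=\int_{\partial U_s}f^2\,dS$ and $G=\int_{\partial U_s}|b|^2\,dS$. By (4),

$$\gamma\int f\,d\nu\le(d-1)F-G+O(s)(F+G).\tag{17}$$

Regard $\psi(\rho_s(u)u)$ as a Lipschitz function on the unit sphere. Since $|\nabla\rho_s|/\rho_s=s|b|/(x\cdot n)$, its gradient has norm $(1+O(s))|b|$ almost everywhere. By the orthogonality relations for $f$, its projection onto the spherical harmonics of degrees zero and one has norm $O(s)\sqrt{F+G}$. The next eigenvalue of the spherical Laplacian is $2d$, so

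$$G\ge2dF-O(s)(F+G).$$

Consequently, the right side of (17) is at most

$$\Big(\frac d{2d+1}-1+O(s)\Big)(F+G),$$

which is nonpositive for small $s$. $\square$

REMARK 6.1. The linear dependence on the diameter is optimal for $d\ge2$, as the example of a ball and a point from [5] shows. If $A=B_\varepsilon(o)\cup\{p\}$, then $V(r)^{1/d}$ is a multiple of $((r+\varepsilon)^d+r^d)^{1/d}$ for $r<(|p|-\varepsilon)/2$, and this function is strictly convex. Hence, $c_d\ge1/2$.
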